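# The Cohomology of a Quantum Causal Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in each fixed degree and at high density $\rho$, the Hochschild cohomology of the *quantum causal set* (incidence algebra) of a Poisson sprinkling. The space-time is any spatially compact, globally hyperbolic slab of dimension $d\ge3$ without causal cut points. The answer is not the de Rham cohomology: in degree $n\geq1$ its dimension is asymptotic to $c_n\rho^{(n+1)(d-2)/d}$, where $c_n$ is an integral over broken light rays. The de Rham algebra is, however, exactly what survives a random coarse-graining that keeps a fraction $q\ll\rho^{-(d-2)/d}$ of the elements, provided $q\rho\to\infty$. This threshold is sharp, with a Poisson law at the transition. The de Rham algebra is also the projective limit under refinement. At the end, the constants are evaluated for flat four-dimensional space-time.

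---

Causal set theory, put forward by Bombelli, Lee, Meyer and Sorkin [1], replaces space-time by a locally finite partially ordered set. The link with the continuum is *sprinkling*: one draws a Poisson process in a Lorentzian manifold and retains only the causal order of its points. Raptis [2] proposed to pass from a causal set $P$ to its incidence algebra, the *quantum causal set*

$$\Omega(P)=\operatorname{span}_{\mathbb C}\{e_{xy}:x\le y\},\qquad e_{xy}e_{zw}=\delta_{yz}\,e_{xw},\tag{1}$$

and to regard it as a finite version of the kinematics of general relativity. Two assertions support this proposal. One is that de Rham theory survives the passage to quantum causal sets intact. The other is that the continuum is regained in a projective limit of incidence algebras.

However, the arguments for these assertions [3,4] start from posets of open covers, which are ordered by inclusion. A causal order is quite different, since each element has nearest neighbours all along its light cone. The question therefore remains: *what is the cohomology of the quantum causal set of a sprinkled space-time?*

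In this paper we answer that question. The first assertion fails for the cohomology of $\Omega(P)$, by an amount that we compute. The second holds at the level of cohomology, and we find exactly how much refinement it needs. We first recall what is known and state the results. The proofs then proceed from geometry, through a deterministic analysis of homology, to probability.

Let $\Delta(P)$ be the simplicial complex of chains of $P$. Gerstenhaber and Schack [5] proved that there is an isomorphism of graded algebras

$$HH^*(\Omega(P))\cong H^*(\Delta(P);\mathbb C).\tag{2}$$

By McCord's theorem [6], this is also the cohomology of $P$ as a finite $T_0$-space. For $P'\subset P$, the inclusion $\iota$ of complexes induces a *restriction map* $\iota^*:HH^*(\Omega(P))\to HH^*(\Omega(P'))$.

Major, Rideout and Surya [7] recovered the homology of space-time from an auxiliary nerve built on a thickened antichain. They noted that the relation of $\Delta(P)$ to the continuum was unclear. Braun [8] showed that the laws of the sampled orders determine the space-time, and Madsen [9] proved a finite-density uniqueness theorem for well-conditioned embeddings. Neither result concerns the invariants (2). The closest work on $\Delta(P)$ itself is that of Meshulam and Moyal [10]. For $N$ uniform points in a two-dimensional diamond, they show that $\Delta(P)$ is $r$-connected except with probability $O((\log N)^{2r}/N)$. We know of no earlier determination of (2) for sprinklings in dimension $d\ge3$.

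Let $M=[0,T]\times\Sigma$ be a slab between two level sets of a smooth Cauchy temporal function $t$ in a globally hyperbolic space-time. We take $\Sigma$ compact and connected, and $\partial_t$ orthogonal to the slices. We assume:

> **(H)** *No two points of $M$ are joined by two different causal geodesics, or are conjugate along one.*

Every sufficiently thin slab satisfies (H), since its causal geodesics stay in convex normal neighbourhoods. No field equation or symmetry is assumed.

Let $P$ be a sprinkling of $M$ at density $\rho\to\infty$. Let $P'$ be its coarse-graining, in which each element is kept independently with probability $q=q(\rho)\in(0,1]$, where $q\rho\to\infty$. Fix $n\ge1$ and put

$$\alpha=\frac{d-2}{d},\qquad \Lambda=q\rho^{\alpha},\qquad b_n=\dim H^n_{\rm dR}(M),$$

$$\mathrm{rk}_n=\operatorname{rank}\big(HH^n(\Omega(P))\to HH^n(\Omega(P'))\big).$$

Our **main theorem** consists of five statements. The first three hold for $d\ge3$, with the constant $0<c_n<\infty$ given in (5). The last two hold for $d\geq 2$.

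- **(I)** *If $\Lambda\to0$, then with probability tending to one the image of the restriction map is isomorphic, as a graded algebra in degrees at most $n$, to $H^*_{\rm dR}(M;\mathbb C)$.*

- **(II)** *If $\Lambda\to\lambda\in(0,\infty)$, then $\mathrm{rk}_n-b_n$ converges in law to a Poisson variable of mean $c_n\lambda^{n+1}$.*

- **(III)** *If $\Lambda\to\infty$, then $\mathrm{rk}_n/\Lambda^{n+1}\to c_n$ in probability. In particular, taking $q=1$,*
$$\rho^{-(n+1)(d-2)/d}\,\dim HH^n(\Omega(P))\longrightarrow c_n .\tag{3}$$

- **(IV)** *The conclusion of (I) also holds if $P'$ is instead the set of elements with at least $m$ predecessors and at least $m$ successors, simultaneously for all $(\log\rho)^3\le m\le\rho/\log\rho$.*

- **(V)** *If $P^{(N)}$ consists of the first $N$ terms of any dense sequence in the interior of $M$, then $\varprojlim HH^*(\Omega(P^{(N)}))\cong H^*_{\rm dR}(M;\mathbb C)$ as graded algebras.*

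To write $c_n$, let $\tau(x,y)$ be the time separation, $Q=\tau^2$ the world function, and $V(x,y)$ the volume of the interval $I(x,y)$. We show below that

$$\zeta(x,y)=\lim V/\tau^d\tag{4}$$

exists at distinct null-related pairs. Let $\varpi$ be the volume of the unit ball in $\mathbb R^{d-1}$, and put $\nu=\Gamma(1+\frac1d)(d/\varpi)^{1/d}$. Then

$$c_n=\nu^2\,\Gamma(1+\tfrac2d)^n\int\prod_{i=1}^n\frac{\delta\big(Q(z_{i-1},z_i)\big)}{\zeta(z_{i-1},z_i)^{2/d}}\;dA(z_0)\,dz_1\cdots dz_{n-1}\,dA(z_n).\tag{5}$$

Here $z_0<\dots<z_n$, the points $z_0$ and $z_n$ range over the initial and final slices with their induced measure $dA$, and $dz$ is space-time volume. Thus *$c_n$ measures the light rays that cross the slab in $n$ segments.*

We begin the proof with the geometry of long, thin intervals. Constants $c,C>0$ depend only on $M$ and $n$, and $\asymp$ means equality up to such constants. The signature is $(+,-,\dots,-)$, and $|\cdot|$ is the Euclidean norm in orthonormal frames adapted to the slices.

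Let $\mathcal D_x$ consist of $0$ and the future causal vectors $v$ at $x$ with $\exp_xv\in M$. The union of these sets over $x\in M$ is compact. By (H), the map $(x,v)\mapsto(x,\exp_xv)$ is a diffeomorphism from a neighbourhood of this union onto a neighbourhood of the causal relation of $M$. Consequently:

- (H) persists in a slightly thicker slab, and the sets $J^\pm(x)\cap M$ are contractible.
- The Jacobian of $\exp_x$ is $\asymp1$ on $\mathcal D_x$, and $|v|\asymp t(\exp_xv)-t(x)$.
- $Q$ extends smoothly across the light cone, with $\operatorname{grad}_xQ(x,y)=-2\exp_x^{-1}y$.

Identify points with their normal coordinates at $x$. Write $\le$ for the causal order and $\le_0$ for the flat order of $T_xM$. The two agree up to a bounded dilation, even arbitrarily near the light cone:

> **(A)** *There is $K\ge1$ such that, for future timelike $v,v'$ with $v'\in\mathcal D_x$,*
> $$v\le v'\ \Rightarrow\ v\le_0Kv',\qquad\quad v\le_0v'\ \Rightarrow\ v/K\in\mathcal D_x\ \text{ and }\ v/K\le v'.$$

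To prove this, write the metric at $y\in\mathcal D_x$ as $\langle\cdot,\cdot\rangle+E_y$, where $\langle\cdot,\cdot\rangle$ is flat. The Gauss lemma gives $E_y(y,\cdot)=0$, and $|E_y|\le C|y|$. Hence $|E_y(\xi,\xi)|\le C|y|\operatorname{dist}(\xi,\mathbb Ry)^2$.

Suppose that $\xi$ is future causal for either metric. In an orthonormal frame for that metric, write $y=y^0(1,\mathbf a)$ and $\xi=\xi^0(1,\mathbf b)$. The inequality $|\mathbf a-\mathbf b|^2\le2(1-\mathbf a\cdot\mathbf b)$ gives $|y|\operatorname{dist}(\xi,\mathbb Ry)^2\le C|\xi|\langle y,\xi\rangle$. So for some constant $A$,

$$|E_y(\xi,\xi)|\le2A|\xi|\langle y,\xi\rangle .$$

It follows that $\xi+A'|\xi|y$ is future causal for the other metric whenever $A'\ge A$.

Now let $y(l)$, $0\le l\le L$, run from $v$ to $v'$, parametrized by Euclidean length, so that $L\le C$. If $y$ is causal for the curved metric, then $e^{Al}y(l)$ is causal for the flat one. If $y$ is a flat causal segment, follow $e^{-A(L-l)}y(l)$ backwards from $v'$. It is past causal for the curved metric, so $t$ decreases along it and it stays in $\mathcal D_x$. This proves (A).

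By (A), the interval $I(x,\exp_xw)$ lies between two dilates of the flat interval with tip $w$. Hence

$$V(x,y)\asymp\tau(x,y)^d.\tag{6}$$

To obtain (4), let $(x,w)\to(x_0,w_0)$ with $w$ timelike and $w_0\ne0$ null. After a spatial rotation, use null coordinates in which $\langle v,v\rangle=v^+v^--|v_\perp|^2$ and $w=(w^+,w^-,0)$. Substitute $v=(aw^+,bw^-,\tau\xi)$. The Jacobian is $\tau^d/2$, and by (A) the interval occupies a bounded set of $(a,b,\xi)$.

Expand $Q(\exp v,\exp w)$ about the pair $(a\bar w,\bar w)$, where $\bar w=(w^+,0,0)$. By the Gauss lemma, its value and first derivatives there are those of flat space. So for $0<a<1$,

$$\tau^{-2}Q(\exp v,\exp w)\to(1-a)(1-b)-W_a(\xi),$$

with $W_a$ a quadratic form depending on $(x_0,w_0,a)$. Points with $a>1$ are eventually excluded by their time coordinate. Off a null set, the indicator of the interval therefore converges to that of

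$$\{0<a<1,\ \ ab>|\xi|^2,\ \ (1-a)(1-b)>W_a(\xi)\}.$$

Bounded convergence proves (4). The limit exists along every sequence, so $\zeta$ is continuous, and $\zeta\asymp1$ by (6).

Next we turn to homology, for the moment without randomness. Coefficients are complex, and $\tilde H_j(S)$ is the reduced homology of $\Delta(S)$. Adjoin to $M$ a least element $\hat0$ and a greatest element $\hat1$, and define

$$\ell(a,b)=\sup\{\tau(x,y):x,y\in M,\ a\le x,\ y\le b\}.$$

This equals $\tau$ on $M$, and it increases when the pair $(a,b)$ is widened. Also $\ell(\hat0,z)\asymp t(z)$, and the past of $z$ in $M$ has volume $\asymp t(z)^d$; the same holds dually at $\hat1$.

The *gaps* of a chain $\sigma$ are the consecutive pairs of $\sigma\cup\{\hat0,\hat1\}$. A finite set $P\subset M$ is *$s$-dense* if it meets every $I(x,y)$ with $x,y\in M$ and $\tau(x,y)\ge s$. Assume this, and define the *cores*

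$$P_r(a,b)=\{p\in P:\ell(a,p)\ge r,\ \ell(p,b)\ge r\},\qquad P_r=P_r(\hat0,\hat1).$$

Below, $\kappa$ is a large constant depending on $M$ and $n$, which may increase from one statement to the next.

> **(B)** *Let $a<b$, with at least one of them in $M$, and let $\ell(a,b)\ge r\ge\kappa s$. Then $P_r(a,b)\to P_{r/\kappa}(a,b)$ is zero on $\tilde H_j$ for $-1\le j\le n$.*

By time reversal we may take $a\in M$, and use normal coordinates there. If $b\in M$, let $e$ be the coordinate vector of $b$. If $b=\hat1$, let $e$ be the longest vector in $\mathcal D_a$ normal to the slice. After enlarging $K$, in both cases $\tau(a,e)\ge r/K$, and $v\le_0Ke$ for every $v$ between $a$ and $b$.

Put $\lambda_i=\frac14(2K^2)^{-i}$. For a chain $\sigma$ in $P_r(a,b)$ with $i$ elements, $1\le i\le n+1$, let $v_\sigma=\min\sigma$. By density we can choose

$$f(\sigma)\in P\cap I(\lambda_iv_\sigma,2\lambda_iv_\sigma),\qquad o\in P\cap I(e/4,e/2).$$

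These points lie in $P_{r/\kappa}(a,b)$. If $\sigma\subsetneq\sigma'$, then $v_{\sigma'}\le v_\sigma$. Applying both parts of (A) gives $2\lambda_{i+1}v_{\sigma'}\le\lambda_iv_\sigma$, so $f(\sigma')\le f(\sigma)$. In the same way $f(\sigma)\le e/4$. We thus have three order-reversing maps on the face poset of the $n$-skeleton, with

$$\min\sigma\ \ge\ f(\sigma)\ \le\ o .$$

Pointwise comparable monotone maps induce homotopic maps of order complexes [11]. The first map represents the inclusion of the $n$-skeleton, and the last is constant. Since the target contains $o$, degree $-1$ is covered too. This proves (B).

To compare with the continuum, define $\Phi:|\Delta(P)|\to M$ inductively. Each simplex is sent to the geodesic cone from its top vertex over the image of the opposite face. Then

$$\Phi(\sigma)\subset J^-(\max\sigma)\cap\{t\ge t(\min\sigma)\},$$

and $\Phi$ is compatible with passing to subsets of $P$.

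> **(C)** *Let $\kappa s\le r\le1/\kappa$ and $0\le j\le n$. Then $\Phi_*:\tilde H_j(P_r)\to\tilde H_j(M)$ is onto, and its kernel vanishes in $\tilde H_j(P_{r/\kappa})$.*

For $h<T/3$, let $M_h=\{h\le t\le T-h\}$, a deformation retract of $M$. Its homology may be computed with singular simplices of diameter less than any given $\delta$. Write $x[u]$ for the point obtained from $x$ by adding $uh$ to $t$, and let $\epsilon=1/(8n+16)$. For such a simplex $S$, of dimension $i\le n+1$ and with first vertex $x$, put

$$a_S=x[-\tfrac12-i\epsilon],\qquad b_S=x[-\tfrac14+i\epsilon],\qquad e_S=x[\tfrac14+i\epsilon].$$

Choose $\delta$ so small that $b_S\le S\le e_S$ pointwise, and that for every proper face $S'$ of $S$,

$$a_S\le a_{S'},\qquad b_{S'}\le b_S,\qquad e_{S'}\le e_S .$$

This is possible by compactness and the openness of the chronological relation.

We have $\tau(a_S,b_S)\ge ch$. Let $\kappa_0$ be the constant of (B), and put $r_i=ch/\kappa_0^{i+1}$. Provided $r_{n+1}\ge s$, induction on $i$ using (B) gives an augmentation-preserving chain map $\Psi$, with $\Psi(S)$ supported in $P_{r_i}(a_S,b_S)$. It takes values in the chains of $P_{r_*}$, where $r_*=r_{n+1}$.

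We now use the acyclic carrier theorem [12]: two augmentation-preserving chain maps carried by the same face-monotone family of acyclic complexes are chain homotopic. Both $\Phi\Psi$ and the inclusion $M_h\subset M$ are carried by $S\mapsto J^-(e_S)\cap M$. So $\Phi_*\Psi_*$ is an isomorphism in degrees at most $n$. Choosing $h$ with $r_*=r$ proves surjectivity.

For the kernel, choose instead $h\asymp r$ with $P_r\subset M_h$ and $r_*\le r$. Compose $\Phi$, a sufficiently fine barycentric subdivision, and $\Psi$. Both this composite and the inclusion $P_r\subset P_{r_*}$ are carried by the cones

$$\sigma\mapsto\Delta\{p\in P_{r_*}:p\le\max\sigma\}.$$

Hence the inclusion factors through $\Phi_*$ on homology, which proves (C).

Let $\mathcal V_j$ be the image of $\tilde H_j(P_r)$ in $\tilde H_j(P)$. By (C), $\Phi_*$ maps $\mathcal V_j$ isomorphically onto $\tilde H_j(M)$. These images are nested as $r$ varies, so $\mathcal V_j$ does not depend on $r$. Reading homology off the image of an inclusion is a standard idea of persistent homology [13].

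The central step is that one wide gap in each simplex already forces a cycle into $\mathcal V_j$. Let $F_r$ be the set of chains having a gap with $\ell\ge r$. It is a subcomplex, because deleting elements widens gaps, and it contains $\Delta(P_r)$.

> **(D)** *Let $\kappa s\le r\le1/\kappa$, and let $z$ be a reduced $j$-cycle in $F_r$, with $0\le j\le n$. Then $[z]\in\mathcal V_j$. If moreover $\Phi_*[z]=0$, then $z$ bounds in $F_{r/\kappa}$.*

We adapt Weil's zig-zag argument [14]. For $\sigma\in F_r$, let $L_u(\sigma)$ be the join of the complexes $\Delta(P_u(a,b))$ over the gaps $(a,b)$ of $\sigma$. It grows when $u$ decreases or $\sigma$ shrinks, and $L_u(\emptyset)=\Delta(P_u)$.

Suppose that $\sigma\ne\emptyset$ and $\kappa_0s\le u\le r$. Then (B) applies to one factor of the join. By the Künneth formula, $L_u(\sigma)\to L_{u/\kappa_0}(\sigma)$ is zero on reduced homology in degrees $-1,\dots,n$.

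Form the double complex of augmented oriented chains

$$D_{k,l}(u)=\bigoplus_{\sigma\in F_r,\ \dim\sigma=k}\sigma\otimes\tilde C_l(L_u(\sigma)),\qquad k,l\ge-1 .$$

Its anticommuting differentials $\partial'$ and $\partial''$ act on the first and second factors. The map $\mu(\sigma\otimes\omega)=\sigma*\omega$, which concatenates the vertex lists, satisfies $\partial\mu=\mu(\partial'+\partial'')$.

Put $u_i=r/\kappa_0^i$ and $y_0=z\otimes\emptyset$. Suppose that $i\le j$ and that $y_i\in D_{j-i,i-1}(u_i)$ is closed under both differentials. The vanishing just established gives $x_i\in D_{j-i,i}(u_{i+1})$ with $\partial''x_i=y_i$. Then $y_{i+1}=-\partial'x_i$ is again closed under both, and

$$\partial\mu(x_i)=\mu(y_i)-\mu(y_{i+1}).$$

The last term $\mu(y_{j+1})$ is a cycle in $P_{u_{j+1}}$, so $[z]\in\mathcal V_j$.

Each simplex $\sigma*\omega$ occurring in $\mu(x_i)$ has $\omega\neq\emptyset$. The gap just below $\min\omega$ has $\ell\ge u_{i+1}$. So the whole homology takes place in $F_{u_{j+1}}$, and the second assertion of (D) follows from (C).

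It remains to count the classes outside $\mathcal V_n$. Write an $n$-simplex as $z_0<\dots<z_n$, and set $z_{-1}=\hat0$, $z_{n+1}=\hat1$. Fix a scale $R$, and call the simplex *narrow* if all its gaps have $\ell<R$. Call it *clean* if, for every $0\le i\le n$ and every $p\in P\cup\{\hat0,\hat1\}$,

$$z_{i-1}\le p<z_i\ \Rightarrow\ \ell(p,z_{i+1})\ge R,\qquad z_i<p\le z_{i+1}\ \Rightarrow\ \ell(z_{i-1},p)\ge R.\tag{7}$$

> **(E)** *Let $P$ be $s$-dense and $P'\subset P$ be $s'$-dense, with $\kappa s\le R\le1/\kappa$ and $\kappa s'\le R'\le1/\kappa$. Let $Y_-$ count the $n$-simplices of $P'$ that are maximal chains of $P$ and have $\ell(z_{i-1},z_{i+1})\ge R'$ for all $i$. Let $Y_+$ count the narrow $n$-simplices of $P'$ that are maximal chains of $P$ or are not clean. Then*
> $$b_n+Y_-\ \le\ \mathrm{rk}_n\ \le\ b_n+Y_+ .$$

By duality, $\mathrm{rk}_n$ is the rank of $\iota_*$ on $H_n$. For the upper bound, (D) shows that the kernel of $H_n(P)\to H_n(\Delta(P),F_R)$ lies in $\mathcal V_n$. The relative chains have the narrow simplices as a basis.

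Suppose that $\sigma$ is narrow, clean and not maximal, and insert an element $p\in P$ into one of its gaps. By (7), every facet of $\sigma\cup\{p\}$ other than $\sigma$ lies in $F_R$. So $\sigma$ is a relative boundary. Modulo relative boundaries, the narrow simplices of $P'$ therefore span a space of dimension at most $Y_+$.

For the lower bound, let $\sigma$ be counted by $Y_-$. Then $\partial\sigma$ is a cycle in the complex $F'_{R'}$ formed from $P'$, and $\Phi_*[\partial\sigma]=0$. By (D), $\partial\sigma=\partial w_\sigma$ with $w_\sigma$ in $F'_{R'/\kappa}$. No simplex of that complex is a maximal chain, by $s'$-density.

Thus the cycle $\sigma-w_\sigma$ has coefficient one on $\sigma$ and zero on every other maximal chain. The coefficient of a maximal chain is a cocycle on $\Delta(P)$. These cocycles show that the $Y_-$ classes are independent in $H_n(P)$. They also vanish on the image of $H_n(P'_{R'})$, which has dimension $b_n$ by (C). This proves (E).

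We now let $P$ be a sprinkling. An event is *overwhelming* if it fails with probability $O(\rho^{-A})$ for every $A$. We write $X\lesssim X'$ for $X\le(\log\rho)^CX'$. We use Mecke's formula [15] throughout: the expectation of a sum over $k$-tuples of distinct points of $P$ is $\rho^k$ times the integral of the expected summand, with those $k$ points added to $P$.

First, $P$ is overwhelmingly $s$-dense for $s=\rho^{-1/d}(\log\rho)^{2/d}$. Take a net in $M$ of mesh $cs^2$. If $\tau(x,y)\ge s$, move the points one quarter and three quarters of the way along the geodesic to nearby net points $x',y'$. Since $Q$ is Lipschitz, $I(x',y')\subset I(x,y)$ and $\tau(x',y')\ge s/6$. There are polynomially many such net intervals, and by (6) each is empty with probability at most $e^{-c\log^2\rho}$. In the same way $P'$ is $s'$-dense with probability tending to one, where $s'=(q\rho)^{-1/d}(\log q\rho)^{2/d}$.

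Statements (IV) and (V) follow at once. We use the following observation. If $\Phi_*\iota_*$ is onto and $\iota_*$ has rank $b_j$, then $\iota^*\Phi^*$ maps $H^j(M)$ isomorphically onto the image of $\iota^*$. This map respects cup products, so de Rham's theorem gives the algebra isomorphism.

For (IV), Poisson tail bounds show that overwhelmingly every element whose past has volume $V$ has between $\rho V/2-\log^2\rho$ and $2\rho V+\log^2\rho$ predecessors. The same holds for successors. So the set in (IV) lies between $P_{Cr}$ and $P_{cr}$, where $r=(m/\rho)^{1/d}$. Since $r/s\to\infty$ and $r\to0$, the image of its reduced homology is $\mathcal V_j$, and the observation applies.

For (V), the net argument shows that $P^{(N)}$ is $s_N$-dense with $s_N\to0$. Each $P^{(N)}$ lies in $P^{(N')}_r$ for a fixed $r>0$ and all $N'\ge N$. By (C), $\Phi_*$ therefore gives an isomorphism $\varinjlim H_j(P^{(N)})\cong H_j(M)$ for every $j$. Dualizing proves (V).

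From now on $d\ge3$, and

$$R=\rho^{-1/d}(\log\rho)^2,\qquad\theta=\rho^{-1/(20d^2)},\qquad\eta=\theta^5,\qquad R'=\rho^{-1/d^2}.$$

Parametrize the future of $x$ by $y=\exp_x(u(1,\beta\omega))$, with $0\le\beta\le1$ and $\omega\in S^{d-2}$. The *duration* $h=t(y)-t(x)$ satisfies $h\asymp u$ and $\partial h/\partial u\asymp1$. The volume element is at most $Ch^{d-1}dh\,d\beta\,d\omega$, and $\tau<R$ forces $1-\beta\le CR^2/h^2$. Since $d\ge3$,

$$\operatorname{vol}\{y\ge x:\ \tau(x,y)<R,\ h\in H,\ \omega\in O\}\le CR^2|H|\,|O|.\tag{8}$$

A narrow chain starts within $CR$ of the initial slice and ends within $CR$ of the final one. Integrating over $z_0,\dots,z_n$ in turn, the narrow chains have measure at most

$$C\,R\cdot(R^2)^{n-1}\cdot R^3=CR^{2n+2}.\tag{9}$$

At an inner vertex $z_i$, $0<i<n$, put $v=-\exp_{z_i}^{-1}z_{i-1}$ and $w=\exp_{z_i}^{-1}z_{i+1}$. We call $B_i=\langle v,w\rangle$ the *bend*. A chain is *bent* if all $n$ durations are at least $\theta$ and all bends are at least $\eta$.

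*The narrow chains that are not bent have measure at most $C\theta R^{2n+2}$.* Indeed, a short step other than the last gains a factor $\theta$ in (8). A short last step is impossible for $n=1$. For $n\ge2$ it confines $z_{n-1}$ to a time window of length $2\theta$, with the same gain. If no step is short, then $B_i\ge c\theta^2|\omega-\omega'|^2$, where $\omega',\omega$ are the spatial directions of $v,w$. A small bend thus confines $\omega$ to a set of measure at most $C\theta$.

Next we show that a bent narrow chain is very likely to be clean. Let $z$ be an inner vertex, with neighbours $x<z<y$ and bend $B$. Along the geodesic from $z$ back to $x$, monotonicity and Taylor's formula give

$$Q(x,y)\ge Q(\exp_z(-\lambda v),y)\ge2\lambda B-C\lambda^2\qquad(0\le\lambda\le1).$$

Hence $\tau(x,y)\ge c\eta$. At the two end vertices, the gap obtained by deleting the vertex has $\ell\ge c\theta$. So for large $\rho$,

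$$\ell(z_{i-1},z_{i+1})\ge R'\ge R\qquad(0\le i\le n).\tag{10}$$

Suppose that $p=\exp_z(-a)$ violates the first condition of (7) at this inner vertex. The function $G=Q(\cdot,y)-Q(x,\cdot)$ is nondecreasing along $\lambda\mapsto\exp_z(-\lambda a)$, and its total increase is at most $2R^2$. Its initial derivative is $2\langle a,v+w\rangle$. This is at least $c\eta|a|$, because $v+w$ is bounded and $\langle v+w,v+w\rangle\ge2\eta$. Therefore

$$c\eta\lambda|a|-C\lambda^2|a|^2\le2R^2\qquad(0\le\lambda\le1).$$

Since $R\ll\eta$, this forces $|a|\le CR^2/\eta$. The second condition of (7) is the time reverse of the first.

At the vertex $z_0$, a point $p=\exp_{z_0}a$ violating either condition has $|a|\le CR$ and $0\le Q(p,z_1)<R^2$. Taylor's formula gives $|\langle a,w\rangle|\le CR^2$, where $w=\exp_{z_0}^{-1}z_1$ and $|w|\ge c\theta$. Such points occupy volume at most $CR^{d+1}/\theta$. The vertex $z_n$ is symmetric.

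Altogether the violating points occupy volume at most $CR^{d+1}/\eta$. A given bent narrow chain is thus unclean with probability at most $C\rho R^{d+1}/\eta\le\theta$. Let $Z'$ count the narrow $n$-simplices of $P'$ that are not bent or not clean. By (9) and Mecke's formula,

$$\mathbb EZ'\lesssim\theta\,\Lambda^{n+1}.\tag{11}$$

Let $\mathcal Y$ be the family of bent narrow $n$-simplices that are maximal chains of $P$, and put $Y=|\mathcal Y|$. We claim that

$$\rho^{-(n+1)\alpha}\,Y\to c_n\quad\text{in }L^2.\tag{12}$$

The regions spanned by the gaps of a chain are disjoint. So $\mathbb EY$ is $\rho^{n+1}$ times the integral, over bent narrow chains, of $\exp(-\rho\sum_{\rm gaps}V)$, where $V\asymp\ell^d$. Dropping the conditions "bent" and "narrow" changes this by $o(\rho^{(n+1)\alpha})$.

Apply (9), and the bound on short steps, with $k\rho^{-1/d}$ in place of $R$ for $k=1,2,\dots$. After division by $\rho^{(n+1)\alpha}$, this shows three things. The integral is bounded. Chains with a gap wider than $k\rho^{-1/d}$ contribute an amount tending to zero with $1/k$, uniformly in $\rho$. Chains with a duration below a fixed $\delta$ contribute $O(\delta)+o(1)$.

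On the remaining chains, the functions $\ell(\hat0,z_0)$, $Q(z_{i-1},z_i)$ and $\ell(z_n,\hat1)$ are part of a smooth coordinate system. Their differentials are independent because each $dQ$ is nonzero and nearly null, while the boundary conormal is timelike. The two end gaps have volume $(\varpi/d+o(1))\ell^d$, and the others have volume $(\zeta+o(1))Q^{d/2}$ by (4). Rescale these coordinates and use bounded convergence, together with

$$\int_0^\infty e^{-\rho\varpi\ell^d/d}\,d\ell=\nu\rho^{-1/d},\qquad\int_0^\infty e^{-\rho\zeta Q^{d/2}}\,dQ=\Gamma(1+\tfrac2d)(\rho\zeta)^{-2/d}.$$

Letting $k\to\infty$ and $\delta\to0$ gives $\rho^{-(n+1)\alpha}\mathbb EY\to c_n$, and shows that $c_n$ is finite. It is positive because broken light rays crossing the slab exist.

For the variance we need one more volume bound. Fix $x<y$, and consider the points $z$ between them with $\tau(x,z)<R$, $\tau(z,y)<R$ and bend at least $\eta$. Such a point has duration at least $c\eta$ from $x$, so $1-\beta\le CR^2/\eta^2$. Along each geodesic from $x$, the function $Q(\cdot,y)$ decreases within $J^-(y)$, and at these points it does so at rate at least $c\eta$. They therefore occupy a set of $u$ of length at most $CR^2/\eta$. Their volume is at most $CR^4/\eta^3\le R^3$.

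Call causally related points with $\tau<R$ *close*. Note that $\rho R^3\ge(\log\rho)^6$. By (8), Poisson tail bounds and Mecke's formula, the following hold overwhelmingly in $P$, and also in $P\cup\{x\}$ uniformly over the choice of a fixed $x$:

- Each element is close to at most $C\rho R^2$ others.
- At most $C\rho R^3$ of those lie within $\ell$-distance $R$ of the boundary.
- Any two elements have at most $C\rho R^3$ elements between them that are close to both, with bend at least $\eta$.

Prescribe the vertices of a bent narrow chain at some positions, leaving $j$ positions free, where $1\le j\le n$. Fill the free positions one at a time, each adjacent to a filled one. We can arrange that the last is an end vertex or lies between two filled positions. Hence

$$\#\{\text{completions}\}\le C(\rho R^2)^jR\lesssim\rho^{j\alpha}R.\tag{13}$$

Let $D_xY=Y(P\cup\{x\})-Y(P)$. The Poincaré inequality for Poisson functionals [15] states that

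$$\operatorname{Var}Y\le\rho\int_M\mathbb E(D_xY)^2\,dx .$$

Adding $x$ creates chains through $x$, and destroys those having $x$ in a gap. The former are bounded by (13). The latter are counted by choosing all $n+1$ vertices outwards from $x$, each close to the one before, with at least one in a boundary layer. Thus $|D_xY|\lesssim\rho^{(n+1)\alpha}R$ overwhelmingly. The exceptional event is negligible by Cauchy–Schwarz, since $|D_xY|\le(|P|+1)^{n+1}$. Mecke's formula and (6) also give

$$\rho\int_M\mathbb E|D_xY|\,dx\le(n+1+C\rho R^d)\,\mathbb EY .$$

Therefore $\operatorname{Var}Y\lesssim\rho^{2(n+1)\alpha}R$, which proves (12).

We can now finish. Let $Y'$ count the members of $\mathcal Y$ contained in $P'$. By (E), with probability tending to one,

$$b_n\le\mathrm{rk}_n\le b_n+Y'+Z'.\tag{14}$$

If $\Lambda\to0$, then $\mathbb E(Y'+Z')=O(\Lambda^{n+1})\to0$ by (11) and (12), so $\mathrm{rk}_n=b_n$ with probability tending to one. The same applies in degrees $1,\dots,n-1$. In degree zero every vertex lies in $F_R$, so (D) shows that $\Delta(P)$ is connected. The observation made before (IV) now proves (I).

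If $\Lambda$ is bounded below, then $q\rho\ge c\rho^{2/d}$, so $\kappa s'\le R'$. By (10) and (E), the lower bound in (14) improves to $b_n+Y'$. Condition on $P$. Then $Y'$ is a sum of indicators with mean

$$\bar Y=q^{n+1}Y=(c_n+o_{\mathbb P}(1))\Lambda^{n+1},$$

and each indicator is independent of the family of those belonging to chains disjoint from its own. By (13), overwhelmingly,

$$\Xi:=\sum_{\substack{\sigma\ne\sigma'\in\mathcal Y\\ \sigma\cap\sigma'\ne\emptyset}}q^{|\sigma\cup\sigma'|}\lesssim\bar Y\,R\sum_{j=1}^n\Lambda^j .$$

If $\Lambda\to\infty$, the conditional variance of $Y'$ is at most $\bar Y+\Xi=o_{\mathbb P}(\bar Y^2)$. Also $Z'/\Lambda^{n+1}\to0$ in probability by (11). This proves (III).

If $\Lambda\to\lambda$, then $q\to0$, $\Xi\to0$, and $Z'=0$ with probability tending to one. We use the Chen–Stein theorem [16]. It bounds the total variation distance from the Poisson law of the same mean by twice the sum of two terms: the products of means over dependent pairs, including the diagonal, and the joint means over distinct dependent pairs. Here that is at most $2(\bar Yq^{n+1}+2\Xi)\to0$. This proves (II), and completes the proof of the theorem.

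We conclude with the flat four-dimensional case. Let $\Sigma$ be a flat torus of volume $|\Sigma|$ whose shortest closed geodesic is longer than $2T$, so that (H) holds. Then $\zeta=\pi/24$, and the spatial integral of $\delta(Q)$ at duration $h$ is $2\pi h$. Formula (5) becomes

$$c_n=\Gamma(\tfrac54)^2\sqrt{3/\pi}\;(2\pi\sqrt6)^n\,\frac{|\Sigma|\,T^{2n-1}}{(2n-1)!}.\tag{15}$$

In particular,

$$\frac{\dim HH^1(\Omega(P))}{|P|}\longrightarrow6\sqrt{2\pi}\;\Gamma(\tfrac54)^2\approx12.36$$

in probability. *The quantum causal set has about twelve independent outer derivations per element, whereas the space-time has $b_1=3$.* By (I)–(III), a random coarse-graining removes the excess precisely when it keeps $o(\sqrt{|P|})$ elements. By (IV), discarding a vanishing fraction of the elements also suffices, if they are selected by the sizes of their pasts and futures.

The excess itself carries geometric information. From (15),

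$$\sum_{n\ge1}\frac{(-m^2)^{n-1}}{(2\pi\sqrt6)^{n}}\,c_n=\nu^2\,|\Sigma|\,\frac{\sin mT}{m}.$$

Up to the factor $\nu^2$, this is the retarded Klein–Gordon propagator of mass $m$, integrated over the two boundary slices. That paths of links generate this propagator, with the normalization $2\pi\sqrt6$, is due to Johnston [17]. What (3) adds is that the same coefficients are, asymptotically, Betti numbers.

The theorem is kinematical, and its continuum limit concerns the cohomology algebra; we have not reconstructed the algebra of smooth forms itself. Degrees growing with $\rho$, the analogue of (I)–(III) in two dimensions, and slabs with cut points remain open.
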